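\documentclass[11pt]{iopart}
\usepackage{iopams}
\begin{document}

\paper[Stable fixed points with broken replica symmetry]{Stable fixed points with broken replica symmetry and the critical behaviour of weakly disordered systems}
\date{Claude. Autonomous unpublished manuscript}

\begin{abstract}
The renormalization group (RG) flow of a $p$-component ferromagnet with weak random-temperature disorder is studied for couplings with arbitrary Parisi replica symmetry breaking (RSB). For small $4-d$ and small $4-p$, the fixed points (FPs) and the asymptotic nonlinear flow are determined at every loop order beyond the first. The runaway found at one loop does not occur. When disorder is relevant, there is a line of one-step RSB FPs that are stable against all continuous RSB modes. They are the only stable FPs, and every weak, strictly increasing Parisi function converges to this line. To leading order the specific heat exponent varies along the line from $0$ to $-(p_c-p)^2/192$, where $p_c$ is the Harris threshold. The method also applies near $p_c$ in three dimensions, where the position of the step is fixed by an operator product coefficient of the pure system.
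\end{abstract}

\section{Introduction}
Quenched fluctuations of the local transition temperature change the critical behaviour of a ferromagnet if the specific heat exponent of the pure system is positive \cite{harris}. The usual replica calculation then gives a disorder-induced FP with replica symmetry (RS). Dotsenko {\it et al} \cite{dhss} argued that the many local minima of the random Hamiltonian generate couplings with the Parisi structure. This raised the question of which FP, if any, attracts such couplings.

At one loop in $d=4-\varepsilon$, none does for $p<4$. The RS FP is unstable, and the one-step FPs of \cite{dhss} are stable only within the one-step ansatz \cite{df,wu}. Dotsenko and Feldman \cite{df} concluded that a general Parisi function runs to strong coupling, and remarked that two-loop terms give FPs only at couplings of order one. Resummed two-loop calculations at fixed dimension followed, at first for one-step couplings \cite{ppf,pp}. Fedorenko \cite{fed} extended them to a general Parisi function and found positive replicon eigenvalues at the traditional FPs in $d=2$ and $3$. That analysis is linear and has no small parameter. For the two-dimensional random Potts model, a marginally stable FP with continuous RSB is known \cite{ddpp}. To our knowledge, no controlled calculation has located the end point of the flow in the $O(p)$ model, or produced a disorder-induced FP of it that is stable in the whole Parisi space.

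In this paper we do both, by treating $\delta=4-p$ as a second small parameter. The one-loop term that drives the runaway is proportional to $\delta$, so the two-loop term can balance it at weak coupling, as in the Banks--Zaks expansion \cite{bz}. Convergence of the functional flow follows from the monotonicity of cross-ratios, an idea taken from one-dimensional dynamics \cite{demelo}. All statements are proved for the RG equations truncated at an arbitrary order $L\ge2$, and the leading results do not depend on $L$. They are collected at the end of section \ref{flow}.

\section{Model and RG equations}\label{model}
We consider $n\to0$ replicas $\phi_a$ of a $p$-component field with the Hamiltonian
\begin{equation}
H_n=\int\rmd^dr\Big\{\frac12\sum_a[(\nabla\phi_a)^2+\mu_0^2\phi_a^2]+\frac14\sum_{a,b}v_{ab}\phi_a^2\phi_b^2\Big\}.
\end{equation}
Let $g_{ab}$ be the coupling $v_{ab}/8\pi^2$ renormalized by minimal subtraction. Its diagonal element is $t$. Its off-diagonal elements are $-g(x)$, where the Parisi function $g(x)$ is non-negative and non-decreasing on $[0,1]$. We write
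\[
\fl G=g(1),\qquad \rho=t+G,\qquad \overline{g^k}=\int_0^1g^k(x)\,\rmd x,\qquad X(z)=|\{x:g(x)\le z\}|,
\]
and $\bar g=\overline{g^1}$. A dot denotes the derivative with respect to $\ell=-\ln\mu$, where $\mu$ is the renormalization scale.

For a general potential $V=\lambda_{IJKM}\phi_I\phi_J\phi_K\phi_M/4!$, with factors $16\pi^2$ absorbed, the two-loop $\beta$ function is \cite{blz}
\begin{equation}
\fl \beta_V=-\varepsilon V+\frac12V_{IJ}V_{IJ}-\frac12V_{IJ}V_{IKM}V_{JKM}+\frac1{12}V_I\lambda_{IKMN}\lambda_{JKMN}\phi_J,
\end{equation}
where subscripts on $V$ denote derivatives. Here $V=\frac18\sum g_{ab}\phi_a^2\phi_b^2$. For $I$ in replica $a$ and $J$ in replica $b$,
\begin{eqnarray*}
V_{IJ}=\frac12\delta_{IJ}\sum_cg_{ac}\phi_c^2+g_{ab}\phi_I\phi_J,\\
V_{IKM}V_{JKM}=2\delta_{IJ}\sum_cg_{ac}^2\phi_c^2+[2g_{ab}^2+4tg_{ab}+p(g^2)_{ab}]\phi_I\phi_J,\\
\lambda_{IKMN}\lambda_{JKMN}=3\delta_{IJ}[2t^2+p(g^2)_{aa}],
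\end{eqnarray*}
with $(g^2)$ the matrix square. Hence
\begin{eqnarray}
\fl \beta_{ab}=(4t-\varepsilon)g_{ab}+4g_{ab}^2+p(g^2)_{ab}-4p\sum_cg_{ac}g_{cb}^2-4pg_{ab}(g^2)_{ab}\nonumber\\
-8g_{ab}^3-24tg_{ab}^2-[10t^2+p(g^2)_{aa}]g_{ab}.
\end{eqnarray}
The Parisi algebra \cite{mpv} turns this into
\begin{equation}\label{rg}
\dot t=-\tilde\beta,\qquad \dot g(x)=-\beta(g(x)),
\end{equation}
with
\begin{eqnarray}
\fl \tilde\beta=\beta_P(t)-p(1-5t)\overline{g^2}-4p\overline{g^3},\label{bt}\\
\fl \beta(z)=[\lambda_P(t)+2p\bar g+5p\overline{g^2}]z+[12(p+2)t+12p\bar g-4]z^2-8z^3\nonumber\\
+p(1+4z)R_1(z)+4pR_2(z).\label{bz}
\end{eqnarray}
The functions of the pure system are
\[
\fl \beta_P=-\varepsilon t+(p+8)t^2-(9p+42)t^3,\qquad \lambda_P=-\varepsilon+2(p+2)t-5(p+2)t^2,
\]
and
\[
\fl R_1=\int_{g(x)\le z}[z-g(x)]^2\rmd x,\qquad R_2=\int_{g(x)\le z}[z-g(x)][z^2-g^2(x)]\,\rmd x .
\]
As a check, constant $g$ and $p=1$ give a FP with $g\simeq3t$ and $t^2\simeq\varepsilon/318$. This reproduces the known exponent $\eta=(3t^2-g^2)/2=-\varepsilon/106$ \cite{khm}.

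In (\ref{rg}) all the values $g(x)$, which we call levels, move in the same vector field $\beta(z)$. We now show that this persists at every order, and estimate the higher terms.

Each diagram contributes a multiple of a connected replica graph
\[
F_{ab}=\sum_{c_3,\dots,c_k}\ \prod_{{\rm edges}\ ij}g_{c_ic_j},\qquad c_1=a,\quad c_2=b.
\]
Its vertices are the two open and the $k-2$ closed $O(p)$ index lines. Its $N$ edges are the interactions, and $N\ge4$ beyond two loops.

Let $a\ne b$ and write $g_{ab}=(t+\rho)\delta_{ab}-Q_{ab}$, where $Q$ has diagonal $\rho$ and Parisi function $g(x)$. After contracting the Kronecker symbols, it suffices to treat connected graphs in $Q$. Give each edge $e$ an independent centred Gaussian variable $h_e^c$ with covariance $Q$. Let $P_j(h)$ be the product of the $h_e$ over the edge ends at vertex $j$. Then $F_{ab}$ is the coefficient of $s_3\cdots s_k$ in the average of
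\[
P_1(h^a)P_2(h^b)\exp\sum_c\sum_{j\ge3}s_jP_j(h^c).
\]
Such averages are given by the Parisi recursion \cite{mpv,sd}. For $0\le z\le\rho$ solve
\begin{eqnarray*}
\partial_z\Phi+\frac12\Delta\Phi+\frac12X|\nabla\Phi|^2=0,\qquad \Phi|_{z=\rho}=\sum_{j\ge3}s_jP_j,\\
\mathcal Lu_i=0,\qquad u_i|_{z=\rho}=P_i,\qquad \mathcal L=\partial_z+\frac12\Delta+X\nabla\Phi\cdot\nabla,
\end{eqnarray*}
where $i=1,2$ and $\nabla$ acts on $h$. Let $\langle f\rangle_z$ be the value at the origin of the solution of $\mathcal L\psi=0$ with $\psi(z,\cdot)=f$. For replicas at level $z$, the graph is the coefficient of $s_3\cdots s_k$ in $F(z)=\langle u_1u_2\rangle_z$.

We may set $s_j^2=0$. All these functions are then polynomials in $h$, whose coefficients are finite sums of iterated integrals of $X$. Since $\rmd\langle f\rangle_z/\rmd z=\langle\mathcal Lf\rangle_z$ and $\mathcal L\nabla u_i=-X(\nabla\nabla\Phi)\nabla u_i$, we obtain
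\begin{equation}\label{Fpp}
\fl F'=\langle\nabla u_1\cdot\nabla u_2\rangle_z,\qquad
F''=\langle\nabla\nabla u_1:\nabla\nabla u_2\rangle_z-2X\langle\nabla u_1\cdot\nabla\nabla\Phi\cdot\nabla u_2\rangle_z .
\end{equation}
All the brackets are Lipschitz in $z$, and Lipschitz in $X$ (equivalently in $g$) for the $L^1$ norm. Three properties follow.

{\it (a) Behaviour at $z=0$.} Each term of $F(0)=u_1u_2|_{z=h=0}$ splits the graph into two parts. An edge joining them appears once in each factor, so the term vanishes by parity. In $F'(0)$ exactly one edge joins the parts. These are the diagrams that renormalize a product of $\phi^2$ insertions in two uncoupled copies of the theory. At a FP this product has dimension $2(d-1/\nu)$. Thus
\begin{equation}\label{zero}
\beta(0)=0,\qquad \mbox{and at a FP}\quad \beta'(0)=d-2/\nu=-\alpha/\nu .
\end{equation}

{\it (b) Curvature.} By (\ref{Fpp}), $\beta''=U+XW$ with $U$ and $W$ Lipschitz. Rescale $z$ by $\rho$ and $h$ by $\rho^{1/2}$. This shows that a graph with $N$ edges contributes $O(\rho^{N-2})$ to $U,W$ and $O(\rho^{N-3})$ to $U',W'$, uniformly in $X$. Using $R_1'=2\int_0^zX$ and $R_2'=2\int_0^z(z+z')X(z')\,\rmd z'$ in (\ref{bz}), we find on $[0,G]$
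\begin{eqnarray}
\fl \beta''=2pX-8+24\Big[(p+2)t+p\bar g-2z+pzX+p\int_0^zX\Big]+O(\rho^2),\label{b2}\\
\fl \rmd\beta''=[48(pX-1)+O(\rho)]\,\rmd z+[2p+O(\rho)]\,\rmd X.\label{b3}
\end{eqnarray}

{\it (c) The diagonal and the top level.} A sum over distinct replicas is a sum over ultrametric trees \cite{mpv}. A new replica joins a branch at height $x$ with weight $-\rmd x$, or a node with $j$ branches at height $x$ with weight $-(j-1)x$. A term in which $j$ edges connect different replicas is therefore $O(G^j\rho^{N-j})$. The terms with $j=0$ define $\beta_P$ at order $L$, and those with $j=1$ define $\lambda_P$.

Tadpoles vanish, so for $a=b$ no single edge disconnects the graph. At least two edges then cross the lowest node of the tree, whose height is integrated with a bounded weight. Every term of $\tilde\beta-\beta_P$ is thus $O(\rho^{N-2})\overline{g^2}$. Together with (\ref{bt}) and (\ref{bz}), this gives
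\begin{eqnarray}
\fl \tilde\beta=\beta_P(t)-[p+O(\rho)]\,\overline{g^2},\label{diag}\\
\fl \beta(G)=\lambda_P(t)G+[12(p+2)t-\delta+8(p-1)G+O(\rho^2)]G^2+p(1+5G)\overline{g^2}+4p\overline{g^3}.\label{top}
\end{eqnarray}

The Lipschitz bounds give a unique solution of (\ref{rg}) by Picard iteration. Levels never cross one another or zero, because they obey the same equation.

Fix $L\ge2$ and a sufficiently small $w=w(L)>0$. Until section \ref{harris} we assume
\begin{equation}\label{dom}
0<\varepsilon\le w^2,\qquad |\delta|\le w,\qquad 0<t\le w,\qquad 0\le g(x)\le w .
\end{equation}
Equations (\ref{b2})--(\ref{top}) then imply
\begin{eqnarray}
\beta''\le-1\ \ \mbox{where }X\le3/4,\qquad \beta'''\ge40\ \ \mbox{where }X\ge1/2,\label{curv}\\
\beta(G)/G\ge\lambda_P(t)+G(70t+20G-\delta),\label{low}\\
\beta_P(t)-5G^2\le\tilde\beta\le\beta_P(t),\label{tb}
\end{eqnarray}
with $\beta'''$ understood as a measure. By (\ref{low}) and (\ref{tb}), the flow points inwards at $G=w$ and at $t=w$. Also, $t$ stays above the solution of the pure equation. The domain (\ref{dom}) is therefore invariant, and there is no runaway.

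The pure FP lies at $t_0\simeq\varepsilon/(p+8)$. Its crossover exponent is
\begin{equation}\label{y}
y=(\alpha/\nu)_{\rm pure}=-\lambda_P(t_0)=t_0[\delta-(4p+32)t_0+O(t_0^2)].
\end{equation}
Disorder is relevant for $y>0$, that is, for $p<p_c=4-4\varepsilon+O(\varepsilon^2)$.

\section{Fixed points and their replicon eigenvalues}\label{fps}
A small difference between two levels near a FP decays at the rate $\beta'(g(x))$. Hence the replicon eigenvalues of \cite{wu,fed} are
\begin{equation}
\lambda_{\rm rep}(x)=\beta'(g(x)),
\end{equation}
and positive values mean stability. In this section $y>0$, so the pure FP is unstable.

At a FP every level is a zero of $\beta$. By (\ref{curv}), $\beta''$ is negative at first and changes sign at most once. So $\beta$ has at most three zeros in $[0,G]$, and if there are three, then $\beta'<0$ at the middle one. If the lowest level is positive, $\beta$ is strictly concave below it, and again $\beta'<0$ at that level. This includes the RS random FP. A FP without a negative replicon eigenvalue must therefore have the form
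\begin{equation}\label{step}
g(x)=\cases{0&for $x<x_0$\\ G&for $x>x_0$.}
\end{equation}
Put $m=1-x_0$, $\lambda^{(0)}=\beta'(0)$ and $\lambda^{(1)}=\beta'(G)$. For $m\ge1/4$, concavity gives $\lambda^{(0)}>0>\lambda^{(1)}$. It suffices to study $0\le m\le1/2$.

For the form (\ref{step}), the flow is planar: $\dot t=-\tilde\beta$ and $\dot G=-GK$. Here $\tilde\beta$ and $K$ are polynomials in $t,G,m$:
\begin{eqnarray}
\fl \tilde\beta=\beta_P(t)-mG^2[p-5pt+4pG+O(\rho^2)],\label{pl1}\\
\fl K=\lambda_P(t)+[pm-\delta+12(p+2)t]G+(8p-8+9pm)G^2+G\,O(\rho^2).\label{pl2}
\end{eqnarray}
The terms linear in $G$ cancel in $G\partial_GK-K$, which is at least $20G^2-\lambda_P(t)$. Consequently
\begin{equation}\label{dulac}
\fl \partial_t\tilde\beta+G\partial_GK-K\ge\beta_P'(t)-\lambda_P(t)+20G^2=12t+O(t^2)+20G^2>0 .
\end{equation}
The left side is $G^2$ times the divergence of $(\tilde\beta,GK)/G^2$. Dulac's criterion thus excludes periodic orbits. At a FP with $G>0$, the left side is the trace of the stability matrix.

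Next consider the determinant $D=\partial_t\tilde\beta\,G\partial_GK-G\partial_G\tilde\beta\,\partial_tK$ at such a FP. Put $\tau=t-t_0$. The equation $\tilde\beta=0$ gives $\tau\ge0$ and $mG^2=O(t\tau)$. Up to factors $1+O(\rho)$,
\begin{eqnarray*}
\partial_t\tilde\beta=(p+8)(t+\tau),\qquad -G\partial_G\tilde\beta=2(p+8)t\tau,\\
\partial_tK=2(p+2),\qquad \lambda_P(t)+y=2(p+2)\tau .
\end{eqnarray*}
Since $G\partial_GK\ge20G^2-\lambda_P(t)$ and $2t\tau-(t+\tau)\tau=t_0\tau$, we obtain
\begin{equation}
D/(p+8)\ge\frac12t(y+20G^2)+2(p+2)t_0\tau-O(\rho)\,t\tau .
\end{equation}
To bound the last term, use (\ref{low}) with $K=0$:
\begin{equation}\label{apr}
11\tau+20G^2\le y+\delta G .
\end{equation}
It follows that
\[
\rho t\tau\le\rho t_0\tau+t\tau(\tau+G)=O(w)[t_0\tau+t(y+G^2)].
\]
Hence $D>0$, and every planar FP with $G>0$ is a hyperbolic sink.

Because $\tilde\beta/t$ increases with $t$, the curve $\tilde\beta=0$ is a graph over $0\le G\le w$. Along it, $K$ starts at $-y<0$ and ends at a positive value. At each zero its slope is $D/(G\partial_t\tilde\beta)>0$. So for each $m$ there is exactly one FP with $G>0$, and it depends continuously on $m$.

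We shall also need the following fact:

\medskip\noindent
(R) {\it A planar trajectory that stays in (\ref{dom}) for all real $\ell$, with $t$ and $G$ bounded away from zero, is this FP.}
\medskip

\noindent Indeed, by the Poincar\'e--Bendixson theorem and the absence of cycles, its backward limit set contains the FP. Since the FP is a sink, the trajectory is constant.

We turn to the replicon eigenvalues. Integration by parts with $\beta(0)=\beta(G)=0$ gives
\begin{equation}\label{lam}
\fl \lambda^{(0)}=-\frac1G\int_0^G(G-z)\beta''\,\rmd z,\qquad
\lambda^{(0)}+\lambda^{(1)}=\frac1G\int_0^Gz(G-z)\beta'''\,\rmd z .
\end{equation}
The sum is positive by (\ref{curv}). The ratio
\begin{equation}
\sigma=\frac{\lambda^{(0)}}{\lambda^{(0)}+\lambda^{(1)}}
\end{equation}
is therefore continuous on $0\le m\le1/2$. At $m=0$ we have $\lambda^{(0)}=-y$, so $\sigma<0$. At $m=1/2$ we have $\sigma>1$. Hence $\sigma$ takes every value in $[0,1]$, and both replicon eigenvalues are positive on a non-empty open set of $m$.

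These FPs are also nonlinearly stable. Take a Parisi function uniformly close to (\ref{step}). While it remains close, the lower levels decay at a rate near $\lambda^{(0)}$, and the spread of the upper levels decays at a rate near $\lambda^{(1)}$. The pair $(t,G)$ follows the planar flow, up to a forcing bounded by these two decaying quantities. Since the planar FP is a hyperbolic sink, the whole perturbation decays exponentially.

It remains to compute the FPs with $0\le\sigma\le1$. For them, $\beta''$ vanishes somewhere in $[0,G]$, so (\ref{b2}) gives $\delta+pm=O(\rho)$. Conversely, (\ref{y}) gives $t_0=O(\delta)$ and $y=O(\delta^2)$, and then (\ref{apr}) gives $\rho=O(\delta)$. Thus $\rho$ is of order $\delta$, and $m=O(\delta)$. Let $\simeq$ denote equality up to a factor $1+O(\delta)$. Then
\[
\beta'''\simeq144,\qquad \beta''=-2(\delta+4m-72t)+144z+O(\delta^2),
\]
and (\ref{lam}) yields
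\begin{eqnarray}
\lambda^{(0)}\simeq24\sigma G^2,\qquad \lambda^{(1)}\simeq24(1-\sigma)G^2,\label{eig}\\
\delta+4m-72t=24(1+\sigma)G+O(\delta^2).\label{e1}
\end{eqnarray}

The polynomial $\beta'(0)-\lambda_P(t)$ vanishes when $mG=0$. By (\ref{bz}) it equals $mG[2p+O(\rho)]$. Combining this with $\tilde\beta=0$ and $\lambda_P-\beta_P/t=t[48t-\delta+O(\delta^2)]$, we get
\[
\lambda^{(0)}=t[48t-\delta+O(\delta^2)]+4mG(2+G/t)[1+O(\delta)].
\]
Inserting (\ref{eig}) and (\ref{e1}) gives $6(t+G)(t+\sigma G)\simeq m(t+G)^2/t$. Substitution of this $m$ into $\tilde\beta=0$ and (\ref{e1}) completes the solution:
\begin{eqnarray}
1-x_0\simeq6t\,\frac{t+\sigma G}{t+G},\qquad 12t\simeq\varepsilon+24\sigma G^2,\label{line1}\\
\delta-4\varepsilon=24G\,\frac{2t+(1+\sigma)G}{t+G}+O(\delta^2),\qquad \alpha\simeq-12\sigma G^2 .\label{line2}
\end{eqnarray}
The last relation comes from (\ref{zero}). At the end $\sigma=0$ of the line, $\alpha=0$ exactly. At the end $\sigma=1$,
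\begin{equation}
G=\frac{p_c-p}{48}+O(\delta^2),\qquad \alpha=-\frac{(p_c-p)^2}{192}+O(\delta^3).
\end{equation}
Two examples are given in table \ref{tab}. As $\varepsilon\to0$ at fixed $\delta$, the coupling tends to $G\simeq\delta/[24(1+\sigma)]$ and not to zero. This is why the $\varepsilon$ expansion at fixed $p$ sees a runaway.

\Table{End points of the stable line, to leading order.\label{tab}}
\br
Regime&$\sigma$&$G$&$1-x_0$&$\alpha$\\ \mr
$\delta=8\varepsilon$&0&$\sqrt2\,\varepsilon/12$&$(\sqrt2-1)\varepsilon/2$&$0$\\
&1&$\varepsilon/12$&$\varepsilon/2$&$-\varepsilon^2/12$\\
$\varepsilon\to0$&0&$\delta/24$&$0$&$0$\\
&1&$\delta/48$&$\delta^2/192$&$-\delta^2/192$\\
\br
\endTable

One further consequence of (\ref{rg}) concerns the space of one-step functions with plateaus $g_0$ and $g_1$. The planes $g_0=0$ and $g_0=g_1$ are invariant, with transverse eigenvalues $\beta'(0)$ and $\beta'(g_0)$. So the lower replicon eigenvalue is also an eigenvalue of the one-step stability matrix, at every order. This coincidence was observed at two loops in \cite{fed} and left open beyond that.

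\section{Convergence of the RG flow}\label{flow}
Suppose first that $y\le0$, so that $\delta\le50t_0$ by (\ref{y}). Equation (\ref{tb}) bounds $t$ from below by $t_0$ minus an exponentially decaying term. Then (\ref{low}) gives $\dot G/G\le-20G^2+f(\ell)$ with $f$ integrable. Hence $G\to0$ and $t\to t_0$.

Now let $y>0$, and let $g(x)$ be strictly increasing at $\ell=0$.

{\it Step 1: $t$ and $G$ stay away from zero.} For $t$ this follows from (\ref{tb}). Choose a small $G_1>0$. If $G\le G_1$ for longer than some fixed time, then (\ref{tb}) forces $t\le t_0+y/50$. Equation (\ref{top}) then gives $\dot G/G\ge y/2$ for as long as $G\le G_1$. Since $|\dot G/G|$ is bounded, $G$ has a positive lower bound.

{\it Step 2: the intermediate levels empty out.} Any two levels obey
\[
\frac{\rmd}{\rmd\ell}\ln(z_j-z_i)=-\beta[z_i,z_j],
\]
where square brackets denote divided differences. For three levels $z_0<z_1<z_2$, put $r=(z_1-z_0)/(z_2-z_1)$. Then
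\begin{equation}\label{three}
\dot r=r(z_2-z_0)\,\beta[z_0,z_1,z_2].
\end{equation}
Take the levels $0$, $g(1/2)$ and $g(3/4)$. By (\ref{curv}), $\dot r\le-g(1/2)/2$. Since $r>0$, the level $g(1/2)$ is integrable in $\ell$. Its derivative is bounded, so it tends to zero.

For four levels, put
\[
\Pi=(z_1-z_0)(z_3-z_2),\qquad \chi=\frac{\Pi}{(z_2-z_1)(z_3-z_0)} .
\]
The same rule gives
\begin{equation}
\fl \dot\chi=-\chi(z_2-z_0)(z_3-z_1)\,\beta[z_0,z_1,z_2,z_3]=-\Pi(1+\chi)\,\beta[z_0,z_1,z_2,z_3].
\end{equation}
Take the levels at $x=1/2,x_1,x_2,1$. By (\ref{curv}), $\dot\chi\le-6\Pi$, and hence $\Pi\to0$ as before. Together with $g(1/2)\to0$, this proves
\begin{equation}\label{prod}
g(x_1)\,[G-g(x_2)]\to0\qquad\mbox{for all }x_1<x_2 .
\end{equation}

{\it Step 3: the step does not wander.} Define
\[
x_-=\sup\{x:g(x)\to0\},\qquad x_+=\inf\{x:G-g(x)\to0\}.
\]
Then $1/2\le x_-\le x_+\le1$. Suppose that $x_-<\hat x<x_+$ for some $\hat x$. Apply (\ref{prod}) to $\hat x$ and a point of $(x_-,\hat x)$, and then to $\hat x$ and a point of $(\hat x,x_+)$. This shows that $q=g(\hat x)/G$ has upper limit $1$ and lower limit $0$.

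Fix $\theta\in(0,1)$. There is a sequence of times $\ell_k\to\infty$ with $q=\theta$ and $\dot q\ge0$, and another with $q=\theta$ and $\dot q\le0$. The quantities $g(\hat x)$ and $G-g(\hat x)$ have bounded logarithmic derivatives. They therefore stay away from zero on any interval of fixed length around $\ell_k$. On these intervals, (\ref{prod}) makes $g$ approach the form (\ref{step}) with $x_0=\hat x$.

By the Arzel\`a--Ascoli theorem and the $L^1$ continuity of the $\beta$ functions, a subsequence of the shifted trajectories $(t,G)(\ell_k+\cdot)$ converges to a complete planar trajectory. By step 1 and (R), this is the FP with $m=1-\hat x$. Denote its level function by $\beta_*$ and its upper level by $G_*$. Along both sequences, $\dot q\to-\beta_*(\theta G_*)/G_*$, so this number vanishes. Since $\theta$ was arbitrary, $\beta_*$ has infinitely many zeros, which is impossible.

Hence $x_-=x_+=x_0$. The same compactness argument, applied to an arbitrary sequence of times, shows that $(t,G)$ converges to the FP with $m=1-x_0$.

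{\it Step 4: the limit has no unstable mode.} The positive level $g(1/2)$ tends to zero, and its logarithmic derivative tends to $-\lambda^{(0)}$. Therefore $\lambda^{(0)}\ge0$. This excludes $m=0$, where $\lambda^{(0)}=-y$. For $x_0<x<1$, the positive difference $G-g(x)$ tends to zero, and its logarithmic derivative tends to $-\lambda^{(1)}$. Therefore $\lambda^{(1)}\ge0$.

We have proved the following for every $L\ge2$, throughout the domain (\ref{dom}).

{\it (i) Irrelevant disorder} ($p\ge p_c$). Every trajectory converges to the pure FP.

{\it (ii) Relevant disorder: stability} ($p<p_c$). One-step FPs exist for every $0\le\sigma\le1$ and obey (\ref{eig}), (\ref{line1}) and (\ref{line2}). Those with $0<\sigma<1$ are exponentially stable against all uniformly small changes of $t$ and of the Parisi function. At $\sigma=0$ and $\sigma=1$, one replicon eigenvalue vanishes. Every other FP has a negative replicon eigenvalue.

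{\it (iii) Relevant disorder: the flow} ($p<p_c$). Every trajectory with a strictly increasing initial $g(x)$ converges, pointwise for $x\ne x_0$, to a FP with $0\le\sigma\le1$. Each stable FP attracts its own neighbourhood, so the exponents depend on the initial couplings.

Some condition on the initial function is needed in (iii), because the flow preserves plateaus. In particular, RS couplings remain RS.

\section{The Harris threshold in three dimensions}\label{harris}
In any dimension, $y$ is small near $p_c(d)$, and conformal perturbation theory about the pure FP applies. We assume, as usual, that the products $E_aE_b$ of energy operators in different replicas are the only nearly marginal perturbations. Let $E$ have unit normalization and the operator product $E\times E=1+C_EE+\cdots$. For the couplings $g_{ab}\ge0$ of $E_aE_b$, with $g_{aa}=0$, the operator product gives
\begin{equation}
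\dot g_{ab}=yg_{ab}+x_*g_{ab}^2+\sum_cg_{ac}g_{cb}+\cdots,\qquad x_*=C_E^2/2 .
\end{equation}
This is the matrix form of the RS equation used in \cite{ks}. The omitted terms are connected replica graphs with at least three edges, and we again keep any finite number of orders. Properties (a) and (b) apply and give
\begin{eqnarray}
\beta(z)=(2\bar g-y)z-x_*z^2+R_1(z)+O(G^3),\\
\beta''=2(X-x_*)+O(G),\qquad U'+XW'=c(X)+O(G),\label{cpt2}\\
\beta(G)=-yG+(1-x_*)G^2+\overline{g^2}+O(G^3).\label{cpt3}
\end{eqnarray}
Here $c$ is a polynomial fixed by the cubic terms. We assume $0<x_*<1$ and weak initial couplings. Near four dimensions $x_*\to4/p$, so the preceding sections treat the degenerate case $x_*\to1$.

By (\ref{cpt3}),
\[
yG-3G^2\le\dot G\le yG-(1-x_*)G^2/2 .
\]
For $y\le0$ the pure FP attracts every trajectory. For small $y>0$, the coupling $G$ is eventually of order $y$.

Let $y>0$ and let $g$ be strictly increasing. By (\ref{cpt2}), there is a constant $k$ such that $\beta$ is eventually strictly concave where $X\le x_*-ky$ and strictly convex where $X\ge x_*+ky$. Apply (\ref{three}) to $r$ in the first region and to $1/r$ in the second, as in step 2. This gives
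\begin{equation}
\fl g(x)\to0\ \ \mbox{for }x<x_*-ky,\qquad G-g(x)\to0\ \ \mbox{for }x>x_*+ky .
\end{equation}
Thus $\overline{g^2}/G^2$ is eventually $1-x_*+O(y)$. By (\ref{cpt3}), every limit point of the flow has
\begin{equation}
G=\frac{y}{2-C_E^2}+O(y^2),\qquad \beta'(0)=O(y^2).
\end{equation}
The flow ends at weak coupling, with a step at $C_E^2/2$ whose width is at most $O(y)$. The sign of $c(x_*)$ decides which FPs lie in this region.

{\it (i) $c(x_*)>0$.} For the form (\ref{step}), $\beta(G)/G=-y+(2-x_*-x_0)G+O(G^2)$ has one small root, with positive slope. By (\ref{lam}), $\lambda^{(0)}+\lambda^{(1)}>0$ for $|x_0-x_*|\le ky$. At the two ends of this interval $\beta$ is concave and convex, respectively, so $\sigma$ sweeps through $[0,1]$. There is again a line of one-step FPs that are stable against all continuous modes.

{\it (ii) $c(x_*)<0$.} For given small $G$, set $X=1$ above $G$ and solve $X=-U/W$ on $[0,G)$. The right side is $x_*+O(G)$, and its Lipschitz constant in $X$ is $O(G)$, so a unique solution exists. It satisfies $X'=-c(x_*)/2+O(G)>0$ and thus defines a continuous Parisi function. Choose $G$ so that $\beta'(0)=-y+2(1-x_*)G+O(G^2)$ vanishes. Then $\beta$ vanishes on all of $[0,G]$. This is a FP whose replicon eigenvalues are all zero, and (\ref{zero}) gives $\nu=2/d$ at every order.

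The alternative parallels that between one-step and continuous solutions of the mean-field Potts glass \cite{gks}. The FP of \cite{ddpp} is the analogue of case (ii) with $C_E=0$. Equation (\ref{zero}) extends its energy dimension $1$, found there through second order, to all orders.

In $d=3$ one has $p_c\approx1.91$ \cite{dhy}. The bootstrap value $C_E=0.8309$ at the nearby point $p=2$ \cite{chester} gives $x_*=0.345$, well inside the assumed range. We have not determined the sign of $c(x_*)$ there. For either sign, the RS random FP just below $p_c$ has $\lambda_{\rm rep}=-x_*y/(2-x_*)+O(y^2)<0$. The resummation of \cite{fed}, in which $p=2$ lies just below the threshold, gave a very small positive value instead.

\section{Conclusions}
Near $d=4$ and $p=4$, the stability problem for general Parisi couplings can be solved at every loop order beyond the first, including the nonlinear flow. Continuous RSB modes do not drive the system to strong coupling. When disorder is relevant, they carry it to a line of one-step FPs with $\nu\ge2/d$. Near the Harris threshold in three dimensions the flow also stays weak and forms a step, provided that $C_E^2<2$.

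The results are perturbative, and $w$ may depend on the order of truncation. The disorder-induced FPs are controlled for $p$ continued to real values near $4$ or near $p_c$, so their use at $p=3$ is an extrapolation. The three-dimensional Ising model is not covered, since $C_E=1.532$ \cite{kos} gives $x_*>1$. Because the stable line has $x_0$ close to $1$, it lies near the one-replica limit that describes measured critical systems \cite{nj}, and that limit may be a useful starting point for the Ising case.

Finally, we have taken the RSB couplings as given, as in \cite{df,fed}. Whether a microscopic RS Hamiltonian generates them is a separate question. For the scalar model a spin-glass phase has been excluded \cite{krz}.

\end{document}
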